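\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assum}{Assumption}[section]
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\newcommand\C{\mathbf{C}}
\newcommand\R{\mathbf{R}}
\newcommand\Z{\mathbf{Z}}
\newcommand\bL{\mathbf{L}}
\newcommand\cK{\mathcal{K}}
\newcommand\cE{\mathcal{E}}
\newcommand\cB{\mathcal{B}}
\newcommand\cJ{\mathcal{J}}
\newcommand\cN{\mathcal{N}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\theenumi}{\alph{enumi}}
\renewcommand{\labelenumi}{\textrm{(\theenumi)}}

\begin{document}

\title[Critical smoothness for multivariable spectral multipliers]{Multivariable spectral multipliers without Gaussian bounds: the critical smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 42B15; Secondary 47A60, 28A80}
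\keywords{Spectral multipliers, Poisson bounds, stable-like operators, analysis on fractals}

\begin{abstract}
We consider spectral multipliers $F(L_1,\dots,L_n)$ on a product of doubling spaces, for operators whose heat kernels decay at an arbitrary integrable polynomial rate. We find the smoothness of $F$ needed for weak type $(1,1)$: both the critical number of derivatives and the critical power of the logarithm at the endpoint. For Gaussian kernels this takes Sikora's theorem to its endpoint $(d_1+d_2)/2$, and the range $s>(d_1+d_2)/2$ remains valid under Poisson bounds. For stable-like operators of order $\alpha$ on $\R^d$ the critical number of derivatives is $d/2$ if $\alpha\ge1$, but it is $d/(2\alpha)$ if $\alpha<1$.
\end{abstract}

\maketitle

\section{Introduction}

Let $L$ be a non-negative self-adjoint operator on $L^2(X,\mu)$. Every bounded Borel function $F$ defines a bounded operator $F(L)$ on $L^2(X,\mu)$, and one asks how smooth $F$ has to be for $F(L)$ to act on other $L^p$ spaces. If $X$ has doubling dimension $d$ and the heat kernel of $L$ has Gaussian decay, then any number $s>d/2$ of derivatives, measured in $L^\infty$, is enough \cite{DOS}. In this paper we determine what happens at $s=d/2$, and what replaces $d/2$ when the heat kernel decays slowly. We work with $n$ operators acting on separate variables. To our knowledge the results are new also for $n=1$.

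\subsection{Multivariable spectral multipliers}
Let $L_j$, $j=1,\dots,n$, be non-negative self-adjoint operators on $L^2(X_j,\mu_j)$. We regard $L_j$ as acting in the $j$-th variable on $X=X_1\times\dots\times X_n$, with the product measure $\mu$. The system $\bL=(L_1,\dots,L_n)$ has a joint spectral resolution $E$, and we put
$$
F(\bL)=\int_{[0,\infty)^n}F(\lambda)\,dE(\lambda).
$$
Sikora \cite[Theorem 2.1]{Si} considered two operators with Gaussian bounds of the same order, on spaces of doubling dimensions $d_1$ and $d_2$. He proved that $F(L_1,L_2)$ is of weak type $(1,1)$ if the localised dilates of $F$ are bounded in the Sobolev space $W^\infty_s$ for some $s>(d_1+d_2)/2$. Martini \cite[Theorem 6.1]{Ma} obtained the same threshold for more general commuting systems, assuming polynomial decay of every order. For conditions of Marcinkiewicz type, which we do not discuss, see \cite{CDLWY}.

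\subsection{Slowly decaying kernels and the endpoint}
Heat kernels of nonlocal operators usually decay only like $\rho(x,y)^{-d-\alpha}$, with a fixed $\alpha>0$. Bounds of this kind were used for the holomorphic functional calculus in \cite{DR}. Hebisch \cite{He} proved a H\"ormander type theorem for slowly decaying kernels which also satisfy a H\"older condition. Kriegler \cite{Kr} assumed Poisson bounds for complex times. Chen, Ouhabaz, Sikora and Yan \cite{COSY} treated compactly supported multipliers for $\alpha>[d/2]+1$, and announced a version for $\alpha>0$. The restriction $\alpha>[d/2]+1$ also appears in the estimates for Schr\"odinger groups in \cite{CDFLY}. Recently Merz \cite{Me} proved a multiplier theorem for fractional Hardy operators, with more than $\lceil 1+2(d+\alpha)/\min\{1,\alpha\}\rceil+5$ derivatives in $L^2$. His result includes attractive potentials, which lie outside our assumptions.

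None of these multiplier theorems reaches the critical smoothness. H\"ormander's theorem fails there already for Fourier multipliers \cite{Sl}. Substitutes in Besov and Lorentz spaces are due to Seeger \cite{Se}. Under Gaussian bounds, endpoint weak type estimates are known for imaginary powers \cite{SW} and for Schr\"odinger groups \cite{CDLSY}.

\subsection{Doubling condition}
Each $X_j$ carries a metric $\rho_j$, and $\mu_j$ is a Borel measure. We write $V_j(x,r)$ for the measure of the open ball $B_j(x,r)$. We assume that it is positive and finite, and that for some $d_j>0$
\begin{equation}\label{d}
V_j(x,tr)\le C(1+t)^{d_j}V_j(x,r)\qquad \forall x\in X_j,\ r,t>0.
\end{equation}

\subsection{Kernels of operators}
The integral kernel of an operator $T$ is denoted by $K_T$. The quantity $\|T\|_{L^1\to L^{1,\infty}}$ is the best constant in the inequality $\lambda\mu\{|Tf|>\lambda\}\le C\|f\|_1$ for $f\in L^1\cap L^2$. Given $\alpha_j>0$, we set
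$$
P^{[j]}_r(x,y)=\frac{1}{V_j(y,r+\rho_j(x,y))}\Big(1+\frac{\rho_j(x,y)}{r}\Big)^{-\alpha_j}.
$$

\begin{assum}\label{A}
For some $m_j,\alpha_j>0$ the operators $\exp(-tL_j)$ have kernels satisfying
$$
|K_{\exp(-tL_j)}(x,y)|\le C P^{[j]}_{t^{1/m_j}}(x,y)\qquad \forall x,y\in X_j,\ t>0.
$$
\end{assum}

No positivity or continuity of the kernels is required. By \eqref{d}, the assumption follows from the bound $CV_j(y,r)^{-1}(1+\rho_j(x,y)/r)^{-d_j-\alpha_j}$, where $r=t^{1/m_j}$. Poisson bounds correspond to $\alpha_j=1$. The Gaussian bounds of \cite{Si} imply Assumption~\ref{A} for every $\alpha_j$.

\section{Main result}

Fix $\varphi\in C_c^\infty(\R^n)$, supported in $|\xi|\le1$ and equal to $1$ for $|\xi|\le1/2$. Let $\Delta_1$ be the Fourier multiplier with symbol $\varphi(\xi/2)$, and let $\Delta_k$, $k\ge2$, have symbol $\varphi(2^{-k}\xi)-\varphi(2^{1-k}\xi)$. For $s>0$ and $\gamma\ge0$ put
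$$
\|G\|_{\Lambda^{s,\gamma}}=\sup_{k\ge1}2^{ks}k^{\gamma}\|\Delta_kG\|_\infty .
$$
This is the H\"older--Zygmund space with modulus of smoothness $h^s|\log h|^{-\gamma}$. One has $W^\infty_s\subset\Lambda^{s,0}\subset\Lambda^{s',\gamma}$ for all $s'<s$ and all $\gamma$.

Next fix $\eta\in C_c^\infty(\R^n)$, supported in $\{\lambda_1+\dots+\lambda_n>0\}$, such that $\sum_{\ell\in\Z}\eta(2^\ell\lambda)=1$ on $[0,\infty)^n\setminus\{0\}$. With $\delta_tF(\lambda)=F(t\lambda)$, we define
$$
\|F\|_{s,\gamma}=|F(0)|+\sup_{t>0}\|\eta\,\delta_tF\|_{\Lambda^{s,\gamma}}.
$$
To describe the critical exponents, let
$$
\beta_j=\begin{cases}\alpha_j&\text{if }\min\{d_j,\alpha_j\}<1,\\ 1&\text{otherwise,}\end{cases}
\qquad
\iota_j=\begin{cases}1&\text{if }\alpha_j=1\le d_j,\\ 0&\text{otherwise.}\end{cases}
$$
We call the system \emph{balanced} if $m_j/\beta_j$ does not depend on $j$. A single operator is always balanced. Finally, set
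$$
s_*=\sum_{j=1}^n\frac{d_j}{2\beta_j},\qquad
\gamma_*=\sum_{j=1}^n\frac{\iota_jd_j}{2}+
\begin{cases}1/2&\text{in the balanced case,}\\ 1&\text{otherwise.}\end{cases}
$$

\begin{theorem}\label{main}
Suppose that \eqref{d} and Assumption~{\rm\ref{A}} hold.
\begin{enumerate}
\item If $\gamma>\gamma_*$ and $\|F\|_{s_*,\gamma}<\infty$, then $F(\bL)$ is bounded on $L^p(X)$ for all $1<p<\infty$, and
$$
\|F(\bL)\|_{L^1\to L^{1,\infty}}\le C_\gamma\|F\|_{s_*,\gamma}.
$$
\item If $1<p<\infty$ and $s>2s_*|1/p-1/2|$, then $\|F(\bL)\|_{L^p\to L^p}\le C\|F\|_{s,0}$.
\end{enumerate}
\end{theorem}

The exponents cannot be lowered, and $L^\infty$ cannot be replaced by any $L^q$ with $q<\infty$.

\begin{theorem}\label{opt}
Let $d_j>0$ and $m_j>\alpha_j>0$ be arbitrary. There are spaces and operators satisfying \eqref{d} and Assumption~{\rm\ref{A}} with the following properties.
\begin{enumerate}
\item There is $F$ with $\|F\|_{s_*,\gamma_*}<\infty$ such that $F(\bL)$ is not of weak type $(1,1)$.
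\item If $1<p<\infty$ and $0<s<2s_*|1/p-1/2|$, there is $F$ with $\|F\|_{s,0}<\infty$ such that $F(\bL)$ is unbounded on $L^p$.
\item The function in {\rm(a)} can be chosen so that $\sup_t\|\eta\,\delta_tF\|_{W^q_{s_*+n/q}}<\infty$ for all $1<q<\infty$.
\end{enumerate}
If the $d_j$ are integers, the $m_j$ are even integers and $\alpha_j>1$, then {\rm(a)} and {\rm(b)} hold for $L_j=(-\Delta)^{m_j/2}$ on $\R^{d_j}$.
\end{theorem}

{\em Remarks.} 1. In the setting of \cite{Si}, take $\alpha_j=2$ if $d_j\ge1$ and $\alpha_j=1$ if $d_j<1$. Then $s_*=(d_1+d_2)/2$ and $\gamma_*=1/2$. Hence the spaces $W^\infty_s$, $s>(d_1+d_2)/2$, in \cite[Theorem 2.1]{Si} can be replaced by the larger spaces $\Lambda^{(d_1+d_2)/2,\gamma}$, $\gamma>1/2$. For $\gamma=1/2$ this fails even for two Euclidean Laplacians.

2. If all $\alpha_j\ge1$, then $s_*\le\sum d_j/2$. So the theorem of \cite{Si}, and the theorem of \cite{DOS} quoted in the introduction, hold under real time Poisson bounds. The orders $m_j$ may differ.

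3. Theorem~\ref{opt} concerns the whole class of operators with given parameters. A particular operator may need less smoothness. Stable-like operators have $m=\alpha$ and are not covered by Theorem~\ref{opt}. In Section~\ref{fr} we show that $s_*$ is optimal for this class on $\R^d$ as well. We do not determine the best logarithmic exponent for it.

4. The proof of Theorem~\ref{main} conjugates the heat semigroup by a weight, as in Davies' method \cite{Da}, with a weight modelled on $P_R^{-1/2}$. The transference argument of Coifman and Weiss \cite{CW2}, in the form suited to unbounded groups (compare \cite{Ha}), then gives weighted estimates with no loss of derivatives. At the endpoint we combine the smoothing of Duong and McIntosh \cite{DM} with Fefferman's $L^2$ treatment of the bad part \cite{Fe}, also used in \cite{SW}. The exponent $1/2$ comes from almost orthogonality in the weighted space.

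5. The relation between distance and time behind $s_*$ is the free particle light cone of Tran et al.\ \cite{Tr}. The idea of moving a state through a chain of regions of doubling size, used in our examples, is also theirs. A time independent chain with a zero mode appears in \cite{Yu}.

\subsection{Notation}
We write $a\sim b$ if $ca\le b\le Ca$. Constants may depend on the fixed parameters and on the constants in the hypotheses. An operator norm without a subscript is taken on $L^2$. We omit the index $j$ in statements about a single factor. For $r=(r_1,\dots,r_n)$ we write $P_r(x,y)=\prod_jP^{[j]}_{r_j}(x_j,y_j)$. For $k\ge1$ we put
$$
N_j(k)=2^{k/\beta_j}k^{\iota_j},\qquad W_k=\prod_jN_j(k)^{d_j/2}=2^{ks_*}k^{\sum\iota_jd_j/2}.
$$
If $\|\partial^IH\|_\infty\le2^{l|I|}$ for $|I|\le M$, where $l\ge1$, then $\|\Delta_kH\|_\infty\le C\min\{1,2^{(l-k)M}\}$. For $M>s$ this gives
\begin{equation}\label{bump}
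\|H\|_{\Lambda^{s,\gamma}}\le C2^{ls}l^\gamma .
\end{equation}
Let $\chi\in C_c^\infty$, and let $\Theta$ be smooth near $\supp\chi$. Applying the bound for $\Delta_kH$ to the functions $\chi\cdot(\Delta_lG)\circ\Theta$ and summing in $l$, we see that $G\mapsto\chi\cdot(G\circ\Theta)$ is bounded on $\Lambda^{s,\gamma}$.

\section{Proof of Theorem~\ref{main}}

The proof is divided into several lemmas. The first three concern a single factor.

\begin{lemma}\label{P}
Let $0<r\le R$ and $u\ge0$, and let $\mathcal M$ be the Hardy--Littlewood maximal operator.
\begin{enumerate}
\item $P_r(x,y)\sim P_r(y,x)\sim P_{2r}(x,y)$, and $P_r(x,y)\sim P_r(x,y')$ if $\rho(y,y')\le2r$.
\item $\int_{\rho(x,y)\ge u}P_r(x,y)\,d\mu(x)\le C(1+u/r)^{-\alpha}$.
\item $\int P_r(x,y)|f(x)|\,d\mu(x)\le C\mathcal Mf(y)$.
\item $(r/R)^\alpha P_R\le P_r\le C(R/r)^dP_R$.
\item $\int P_r(x,z)P_r(z,y)\,d\mu(z)\le CP_r(x,y)$.
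\end{enumerate}
\end{lemma}

\begin{proof}
Parts (a) and (d) follow directly from \eqref{d}. Let $O_u(x,y)=V(y,u)^{-1}$ if $\rho(x,y)<u$, and $O_u(x,y)=0$ otherwise. Then
\begin{equation}\label{O}
P_r\le C\sum_{p\ge0}2^{-p\alpha}O_{2^pr},
\end{equation}
which gives (b) and (c). In (e), one of $\rho(x,z)$ and $\rho(z,y)$ is at least $\rho(x,y)/2$. By (a), the corresponding factor is at most $CP_r(x,y)$. The other factor has bounded integral.
\end{proof}

Second, we dispose of the factors of dimension less than one. The following fact is well known.

\begin{lemma}\label{ultra}
If $d<1$, there is an ultrametric $\varrho$ with $\varrho\sim\rho$.
\end{lemma}

\begin{proof}
Let $\varrho(x,y)$ be the infimum of all $\epsilon>0$ such that $x$ and $y$ are joined by a finite chain with steps at most $\epsilon$. Then $\varrho\le\rho$, and $\varrho$ satisfies the ultrametric inequality. Take such a chain and suppose that $D=\rho(x,y)\ge\epsilon$. For each integer $0\le i\le D/(3\epsilon)$ the chain contains a point $z_i$ with $3i\epsilon\le\rho(x,z_i)<(3i+1)\epsilon$. The balls $B(z_i,\epsilon)$ are disjoint subsets of $B(x,3D)$, each of measure at least $c(\epsilon/D)^dV(x,3D)$. Thus $(D/\epsilon)^{1-d}\le C$, and so $\rho\le C\varrho$.
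\end{proof}

Every positive power of an ultrametric is a metric. If $d_j<1$, we replace $\rho_j$ by $\varrho_j^{2\alpha_j}$. This divides each of $d_j,\alpha_j,m_j,\beta_j$ by $2\alpha_j$ and leaves $s_*$ and $\gamma_*$ unchanged. So in the rest of this section we may assume that $\beta_j=\min\{1,\alpha_j\}$, and that $\iota_j=1$ exactly when $\alpha_j=1$.

Third, we construct the weights.

\begin{lemma}\label{weight}
For every $y\in X$ and $R>0$ there is a continuous function $w=w_{y,R}>0$ with $w^{-2}\sim P_R(\cdot,y)$ and the following property. If $r\le R$ and $|K_A|\le P_r$, then $Aw^{-1}=w^{-1}(A+\cE)$, where
$$
\|\cE\|\le C(r/R)^{\beta}\big(\log(2R/r)\big)^{\iota}.
$$
\end{lemma}

\begin{proof}
Let $\zeta$ be constant on $[0,R]$ and affine on each interval $[2^pR,2^{p+1}R]$, $p\ge0$, with $\exp(2\zeta(2^pR))=2^{p\alpha}V(y,2^pR)$. By \eqref{d}, $0\le\zeta'\le C/R$. Put $w(x)=\exp\zeta(\rho(x,y))$. Then $w^{-2}\sim P_R(\cdot,y)$. In particular $w^{-1}$ is bounded and $\int w^{-2}d\mu\le C$.

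Let $\cE$ have the kernel $K_A(x,z)(w(x)/w(z)-1)$. In view of \eqref{O}, we estimate the operator with kernel $O_u(x,z)|w(x)/w(z)-1|$. By Schur's test, the kernels $O_u$ define uniformly bounded operators on $L^2$.

If $u\le R$, then $|w(x)/w(z)-1|\le Cu/R$ for $\rho(x,z)<u$. So the norm is at most $Cu/R$.

Let $u>R$ and $\rho(x,z)<u$. If $z\notin B(y,2u)$, then $\rho(x,y)\le2\rho(z,y)$, and so $w(x)\le Cw(z)$. If $z\in B(y,2u)$, then $x\in B(y,3u)$ and $V(z,u)\sim V(y,u)$. The square of the Hilbert--Schmidt norm of this part of $O_u(x,z)w(x)/w(z)$ is at most
$$
\frac{C}{V(y,u)^2}\int_{B(y,3u)}w^2d\mu\int_Xw^{-2}d\mu\le C(u/R)^\alpha .
$$
So for $u>R$ the norm is at most $C(u/R)^{\alpha/2}$. With $N=R/r$ we obtain
$$
\|\cE\|\le C\sum_{1\le2^p\le N}2^{-p\alpha}\frac{2^p}{N}+C\sum_{2^p>N}2^{-p\alpha}\Big(\frac{2^p}{N}\Big)^{\alpha/2}\le CN^{-\beta}(\log2N)^\iota .\qedhere
$$
\end{proof}

Next we pass from the operators to functions of them.

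\begin{lemma}\label{trans}
Let $A=(A_1,\dots,A_n)$ be commuting bounded self-adjoint operators on $L^2(X)$, and let $w>0$ have bounded reciprocal. Suppose that $A_jw^{-1}=w^{-1}(A_j+\cE_j)$ with $\|\cE_j\|\le C_0/\tau$. If $G$ is a Schwartz function and $\supp\widehat G\subset Q=[-\tau,\tau]^n$, then
$$
\|wG(A)f\|_2\le C(n,C_0)\|G\|_\infty\|wf\|_2 .
$$
\end{lemma}

\begin{proof}
Let $H=L^2(w^2d\mu)\subset L^2(X)$. The restriction of $A_j$ to $H$ is unitarily equivalent to $A_j+\cE_j$, and $\|\exp(it(A_j+\cE_j))\|\le\exp(|t|\,\|\cE_j\|)$. Hence the group $U(\xi)=\exp(i\xi\cdot A)$ satisfies $\|U(\xi)\|_{H\to H}\le M=e^{2nC_0}$ for $\xi\in2Q$.

Write $G(a)=\int_Qg(\xi)e^{i\xi\cdot a}d\xi$. Put $\phi(\xi)=U(\xi)f$ for $\xi\in2Q$, and $\phi(\xi)=0$ otherwise. For every $\xi'\in Q$,
$$
G(A)f=U(-\xi')\int g(\xi)\phi(\xi+\xi')\,d\xi .
$$
We average the square of the norm over $\xi'\in Q$ and use Plancherel's theorem in $L^2(\R^n;H)$. This gives
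$$
\|G(A)f\|_H^2\le\frac{M^2}{|Q|}\|G\|_\infty^2\int\|\phi(\xi)\|_H^2d\xi\le2^nM^4\|G\|_\infty^2\|f\|_H^2 .\qedhere
$$
\end{proof}

We now decompose a multiplier with $\|F\|_{s,\gamma}=1$. Put $\psi(\lambda)=e^{-\sum\lambda_j}-e^{-2\sum\lambda_j}$, and for $\ell\in\Z$ let
$$
A_\ell=(e^{-2^\ell L_1},\dots,e^{-2^\ell L_n}),\quad \Phi_\ell=e^{-2^\ell\sum L_j},\quad \Psi_\ell=\psi(2^\ell\bL)=\Phi_\ell(I-\Phi_\ell).
$$
The kernels of $\Phi_\ell$ and $\Psi_\ell$ are bounded by $CP_r$, where $r_j=2^{\ell/m_j}$. On $[0,\infty)^n$ we have $\psi\ge0$ and $\sum_\ell\psi(2^\ell\lambda)\le1$. Therefore
\begin{equation}\label{orth}
\Big\|\sum_\ell\Psi_\ell u_\ell\Big\|_2^2\le\sum_\ell\|u_\ell\|_2^2 .
\end{equation}
Define $G_\ell$, with compact support in $(0,\infty)^n$, by
$$
\eta(\lambda)F(2^{-\ell}\lambda)=\psi(\lambda)^2G_\ell(e^{-\lambda_1},\dots,e^{-\lambda_n}).
$$
By the observation following \eqref{bump}, $\|\Delta_kG_\ell\|_\infty\le a_k:=C2^{-ks}k^{-\gamma}$ for all $\ell$. Set
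$$
T_{\ell,k}=\Psi_\ell\,(\Delta_kG_\ell)(A_\ell)\,\Psi_\ell,\qquad T_k=\sum_{\ell\in\Z}T_{\ell,k}.
$$
The last series converges strongly, and
\begin{equation}\label{dec}
F(\bL)=F(0)E(\{0\})+\sum_{k\ge1}T_k,\qquad\|T_k\|\le a_k .
\end{equation}

The kernel of $T_{\ell,k}$ is concentrated on a product of balls of radii $2^{\ell/m_j}N_j(k)$. We group together the indices $k$ for which these products belong to a single one-parameter family. Call a finite set $\cK$ of positive integers \emph{admissible} if there are numbers $c_j\in(0,1]$ with $\max_jc_j=1$, and integers $\nu_k\ge0$, $k\in\cK$, taking each value at most $C_0$ times, such that
\begin{equation}\label{adm}
N_j(k)\le c_j2^{\nu_k/m_j}\le C_0N_j(k)\qquad\forall j,\ \forall k\in\cK .
\end{equation}
Here $C_0$ is a large constant which depends only on the parameters. We need two examples.
\begin{itemize}
\item Every singleton $\{k\}$ is admissible. Take $u=\max_jN_j(k)^{m_j}$, $c_j=N_j(k)u^{-1/m_j}$ and $\nu_k=\lceil\log_2u\rceil$.
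\item If $m_j/\beta_j=M$ for all $j$, then every block $\{K\le k<2K\}$ is admissible. Take $u=\max_j(2K)^{\iota_jm_j}$, $c_j=(2K)^{\iota_j}u^{-1/m_j}$ and $\nu_k=\lceil Mk+\log_2u\rceil$.
\end{itemize}
In the next two lemmas $\cK$ is admissible, and
$$
\kappa=\#\cK,\qquad\omega=\max_{k\in\cK}a_kW_k,\qquad S_h=\sum_{k\in\cK}T_{h-\nu_k,k}\quad(h\in\Z).
$$

\begin{lemma}\label{Sh}
Let $R_j=c_j2^{h/m_j}$. Then for all $y\in X$
$$
\int_X\frac{|K_{S_h}(x,y)|^2}{P_R(x,y)}\,d\mu(x)\le C\kappa\omega^2 .
$$
\end{lemma}

\begin{proof}
Let $w(x)=\prod_jw_{y_j,R_j}(x_j)$. Fix $k\in\cK$, and put $\ell=h-\nu_k$ and $r_j=2^{\ell/m_j}$. By \eqref{adm}, $N_j(k)\le R_j/r_j\le C_0N_j(k)$. So by Lemma~\ref{weight}, conjugation by $w$ changes each component of $A_\ell$ by an operator of norm at most $C2^{-k}$. Since $\Psi_\ell$ is a fixed polynomial in $A_\ell$, it follows that $w\Psi_\ell w^{-1}=\Psi_\ell+\cE_k$ with $\|\cE_k\|\le C2^{-k}$.

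Put $u_k=w\cdot(\Delta_kG_\ell)(A_\ell)K_{\Psi_\ell}(\cdot,y)$. By Lemma~\ref{trans} with $\tau=2^k$, and by Lemma~\ref{P}(b),(d),
$$
\|u_k\|_2^2\le Ca_k^2\int_X\frac{P_r(x,y)^2}{P_R(x,y)}\,d\mu(x)\le Ca_k^2\prod_j(R_j/r_j)^{d_j}\le C\omega^2 .
$$
Now $wK_{S_h}(\cdot,y)=\sum_k\Psi_{h-\nu_k}u_k+\sum_k\cE_ku_k$. By \eqref{orth} and the bounded multiplicity of the $\nu_k$, the first sum has norm at most $C\sqrt\kappa\,\omega$. The second has norm at most $C\omega$.
\end{proof}

The following lemma is the main step.

\begin{lemma}\label{CZ}
The operator $T=\sum_{k\in\cK}T_k$ satisfies $\|T\|_{L^1\to L^{1,\infty}}\le C\omega\sqrt\kappa\log(2\kappa)$.
\end{lemma}

\begin{proof}
By homogeneity we may assume that $\omega=1$. Then $\|T\|\le\sum_{k\in\cK}a_k\le C$. By strong convergence we may also assume that only finitely many $G_\ell$ are nonzero. Note that $T=\sum_hS_h$.

Let $m=\max m_j$, and equip $X$ with the metric $\max_j(\rho_j/c_j)^{m_j/m}$. The ball of radius $2^{h/m}$ about $x$ is $\prod_jB_j(x_j,c_j2^{h/m_j})$. So $\mu$ is doubling, with a constant independent of the $c_j$.

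Let $f\in L^1\cap L^2$ and $\lambda>0$. If $\mu(X)\le C\|f\|_1/\lambda$, there is nothing to prove. Otherwise we use the Calder\'on--Zygmund decomposition \cite[Chapter III]{CW1}, without subtracting the means. It gives $f=g+\sum b_i$, where the $b_i$ are the restrictions of $f$ to disjoint subsets of balls $Q_i$ with bounded overlap, and
$$
|g|\le\min\{|f|,C\lambda\},\qquad\|b_i\|_1\le C\lambda\mu(Q_i),\qquad\sum\mu(Q_i)\le C\|f\|_1/\lambda .
$$
Let $h_i$ be the least integer such that the radius of $Q_i$ is at most $2^{h_i/m}$. Let $Q_i^*$ be the concentric product of balls of radii $2c_j2^{h_i/m_j}$. Then $\mu(\bigcup Q_i^*)\le C\|f\|_1/\lambda$. Put
$$
b^h=\sum_{h_i=h}b_i,\qquad\sigma_h=(\lambda\|b^h\|_1)^{1/2},\qquad\sigma=(\lambda\|f\|_1)^{1/2},
$$
so that $\sum_h\sigma_h^2\le\sigma^2$.

\emph{Step 1: heat estimates for the bad part.} If $r_j\ge c_j2^{h_i/m_j}$ for all $j$, then by Lemma~\ref{P}(a)
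\begin{equation}\label{avg}
\int P_r(x,y)|b_i(y)|\,d\mu(y)\le C\lambda\int_{Q_i}P_r(x,y)\,d\mu(y).
\end{equation}
Take $r_j=2^{h_i/m_j}$ and $u\ge0$. By Lemma~\ref{P}(c),
$$
\sum_i\int|\Phi_{h_i}b_i|\,u\,d\mu\le C\lambda\sum_i\int_{Q_i}\mathcal M_1\cdots\mathcal M_nu\,d\mu\le C\sigma\|u\|_2,
$$
where $\mathcal M_j$ is the maximal operator in the $j$-th variable. Hence
\begin{equation}\label{good}
\Big\|\sum_h|\Phi_hb^h|\Big\|_2\le C\sigma .
\end{equation}
Next take $r_j=\max\{2^{\ell/m_j},c_j2^{h/m_j}\}$ in \eqref{avg}. Lemma~\ref{P}(d) and the bounded overlap give
$$
\|\Phi_\ell b^h\|_\infty\le C\lambda\prod_j\max\{1,c_j2^{(h-\ell)/m_j}\}^{d_j}.
$$
Since $\|\Phi_\ell b^h\|_1\le C\|b^h\|_1$, we obtain
\begin{equation}\label{bh}
\|\Phi_\ell b^h\|_2\le C\sigma_h\prod_j\max\{1,c_j2^{(h-\ell)/m_j}\}^{d_j/2}.
\end{equation}
Let $D(\nu)=\prod_j\max\{1,c_j2^{\nu/m_j}\}^{d_j/2}$ for $\nu\ge0$, and $D(\nu)=2^\nu$ for $\nu<0$. The spectral theorem gives
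$$
\|\Phi_{\ell-1}(I-\Phi_h)\|\le C2^{h-\ell},\qquad\|\Psi_\ell\Phi_{h-1}\|\le C\min\{1,2^{\ell-h}\}.
$$
Together with \eqref{bh}, these bounds imply that for all $\ell$ and $h$
\begin{align}
\|\Psi_\ell(I-\Phi_h)b^h\|_2&\le CD(h-\ell)\sigma_h,\label{e1}\\
\|\Psi_\ell\Phi_hb^h\|_2&\le C\min\{1,2^{\ell-h}\}\sigma_h.\label{e2}
\end{align}
Let $\epsilon=\min\{1,\min_jd_j/(2m_j)\}$. Since $\max c_j=1$, we have $D(\nu-1)\le2^{-\epsilon}D(\nu)$ for all $\nu\in\Z$. By \eqref{adm}, $a_kD(\nu_k)\le C$.

\emph{Step 2: the splitting.} Put $l_0=\epsilon^{-1}\log_2\kappa$. Then $Tf=f_1+f_2-f_3+f_4$, where
\begin{align*}
f_1&=T\Big(g+\sum_h\Phi_hb^h\Big),& f_2&=\sum_{l>l_0}\sum_hS_{h+l}(I-\Phi_h)b^h,\\
f_3&=\sum_{l\le l_0}\sum_hS_{h+l}\Phi_hb^h,& f_4&=\sum_{l\le l_0}\sum_hS_{h+l}b^h,
\end{align*}
and $l$ runs over the integers. The rearrangement is legitimate, because only finitely many $S_h$ are nonzero, and $\sum b^h$ and $\sum\Phi_hb^h$ converge unconditionally in $L^2$.

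By \eqref{good}, $\|f_1\|_2\le C\sigma$. Applying \eqref{orth} for each $k$ separately, we have for fixed $l$
$$
\Big\|\sum_hS_{h+l}u_h\Big\|_2\le\sum_{k\in\cK}a_k\Big(\sum_h\|\Psi_{h+l-\nu_k}u_h\|_2^2\Big)^{1/2}.
$$
So \eqref{e1} and \eqref{e2} give
\begin{align*}
\|f_2\|_2&\le C\sigma\sum_{l>l_0}\sum_{k\in\cK}a_kD(\nu_k-l)\le C\sigma\kappa\sum_{l>l_0}2^{-\epsilon l}\le C\sigma,\\
\|f_3\|_2&\le C\sigma\sum_{l\le l_0}\sum_{k\in\cK}a_k\min\{1,2^l\}\le C(1+l_0)\sigma .
\end{align*}

\emph{Step 3: the term $f_4$.} If $y\in Q_i$ and $x\notin Q_i^*$, then $\rho_j(x_j,y_j)\ge c_j2^{h_i/m_j}$ for some $j$. By the Cauchy--Schwarz inequality, Lemma~\ref{Sh} and Lemma~\ref{P}(b),
$$
\int_{X\setminus Q_i^*}|K_{S_{h_i+l}}(x,y)|\,d\mu(x)\le C\sqrt\kappa\sum_j(1+2^{-l/m_j})^{-\alpha_j/2}.
$$
Summing over $l\le l_0$ and over $i$, we see that the integral of $|f_4|$ outside $\bigcup Q_i^*$ is at most $C\sqrt\kappa(1+l_0)\|f\|_1$. By Chebyshev's inequality,
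$$
\mu\{|Tf|>4\lambda\}\le C\big((1+l_0)^2+\sqrt\kappa(1+l_0)\big)\frac{\|f\|_1}{\lambda}\le C\sqrt\kappa\log(2\kappa)\frac{\|f\|_1}{\lambda}.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We use \eqref{dec}. The projection $E(\{0\})$ is the strong limit of $\Phi_\ell$ as $\ell\to\infty$. By Fatou's lemma it is bounded on every $L^p$, $1\le p<\infty$.

For (a) we recall a lemma of Stein and N.~Weiss \cite[Lemma 2.3]{StW}. If $\|g_i\|_{L^{1,\infty}}\le\epsilon_i$ and $\sum\epsilon_i(1+|\log\epsilon_i|)<\infty$, then $\|\sum|g_i|\|_{L^{1,\infty}}$ is bounded by a constant which depends only on the sequence $(\epsilon_i)$.

Let $s=s_*$ and $\delta=\gamma-\gamma_*>0$. In the balanced case $a_kW_k=Ck^{-1/2-\delta}$, and Lemma~\ref{CZ} gives
$$
\Big\|\sum_{2^i\le k<2^{i+1}}T_k\Big\|_{L^1\to L^{1,\infty}}\le C(i+1)2^{-i\delta}.
$$
Otherwise $a_kW_k=Ck^{-1-\delta}$, and Lemma~\ref{CZ} for singletons gives $\|T_k\|_{L^1\to L^{1,\infty}}\le Ck^{-1-\delta}$. In both cases the lemma of Stein and Weiss yields the weak type estimate. Boundedness on $L^p$ follows by interpolation and duality.

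For (b), by duality it suffices to consider $1<p\le2$. We interpolate between $\|T_k\|\le a_k$ and $\|T_k\|_{L^1\to L^{1,\infty}}\le Ca_kW_k$, and get $\|T_k\|_{L^p\to L^p}\le C2^{-ks}W_k^{2/p-1}$. This is summable in $k$.
\end{proof}

\section{Proof of Theorem~\ref{opt}}

The examples have eigenfunctions with a fixed share of their mass in a small ball, and another fixed share spread over a ball $N(k)$ times larger. The eigenvalue is isolated at relative distance $2^{-k}$. We first construct finite matrices with this behaviour, in the three cases
$$
\text{(i) }\beta=\alpha,\ \iota=0;\qquad\text{(ii) }\beta=1<\alpha,\ \iota=0;\qquad\text{(iii) }\beta=\alpha=\iota=1.
$$
Let $I_p=\{i\in\Z:2^p\le i<2^{p+1}\}$. For $p\ge1$ let $J_p=I_{p-1}\cup I_p$ and $\theta_p=2^{-p\beta}p^\iota$. The mean of $g$ over $J_p$ is denoted by $g_{J_p}$.

\begin{lemma}\label{local}
For $p\ge1$ there is a real matrix $b_p$ on $\ell^2(J_p)$ which annihilates constants and satisfies
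$$
\|b_pg\|\ge c\theta_p\|g-g_{J_p}\|,\qquad|b_p(i,i')|\le C(1+|i-i'|)^{-1-\alpha}.
$$
In case {\rm(i)} its off-diagonal entries are at most $C2^{-p(1+\alpha)}$ in modulus.
\end{lemma}

\begin{proof}
In case (i) put $b_pg=\theta_p(g-g_{J_p})$. In case (ii) put $(b_pg)_i=g_{i+1}-g_i$, with the value $0$ at the last index, and use the discrete Poincar\'e inequality.

In case (iii) list the even elements of $J_p$ in increasing order, and then the odd ones in decreasing order. This identifies $J_p$ with a cyclic group of order $Z=\#J_p$, in which neighbours differ by at most $2$ as integers. Using the group addition, put
$$
(b_pg)_i=\sum_{1\le l\le Z/2}l^{-2}(g_i-g_{i+l}).
$$
The entries satisfy the required bound. The eigenvalues on the nonconstant characters are $\sigma(\xi)=\sum l^{-2}(1-e^{il\xi})$, with $2\pi/Z\le|\xi|\le\pi$. By symmetry let $\xi>0$. The terms with $l\le\pi/\xi$ give $\operatorname{Re}\sigma(\xi)\ge c\xi$. Moreover
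$$
-\operatorname{Im}\sigma(\xi)\ge\sum_{l\le\pi/(2\xi)}\frac{2\xi}{\pi l}-\sum_{l>\pi/\xi}l^{-2}\ge c\xi\log(2\pi/\xi)-C\xi .
$$
Hence $|\sigma(\xi)|\ge c\xi\log(2\pi/\xi)\ge c\theta_p$.
\end{proof}

Second, we link these matrices in a chain. Fix $q\ge1$, and put $\epsilon=\beta/3$ and $u_p=2^{-\epsilon\min\{p,q-p\}}$. Define a vector $v$ on $I=I_0\cup\dots\cup I_q$ by $v_i=2^{-p/2}u_p$ for $i\in I_p$. Then $\|v\|\sim1$, $v_1=1$, and $v_i=2^{-q/2}$ on $I_q$. Define
$$
\cB\colon\ell^2(I)\to\bigoplus_{p=1}^q\ell^2(J_p),\qquad(\cB z)_p=2^{-p/2}u_p\,b_p\big((z/v)|_{J_p}\big).
$$
Clearly $\cB v=0$. The entries of $\cB$ are comparable in modulus to those of the $b_p$.

\begin{lemma}\label{chain}
There is $c_0>0$, independent of $q$, such that $\|\cB z\|\ge c_0\theta_q\|z\|$ for all $z\perp v$.
\end{lemma}

\begin{proof}
Let $g=z/v$ and $\sigma_p=2^{-p/2}\|g-g_{J_p}\|_{\ell^2(J_p)}$. We have $u_p\ge2^{-\epsilon(q-p)}$ and $\theta_p\ge c2^{2\epsilon(q-p)}\theta_q$. So by Lemma~\ref{local},
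$$
\sigma_p\le C\|\cB z\|/(u_p\theta_p)\le C2^{-\epsilon(q-p)}\|\cB z\|/\theta_q .
$$
Since $J_p\cap J_{p+1}=I_p$, we have $|g_{J_p}-g_{J_{p+1}}|\le C(\sigma_p+\sigma_{p+1})$. Summing these inequalities, we get $2^{-p/2}\|g-g_{J_q}\|_{\ell^2(I_p)}\le C\|\cB z\|/\theta_q$ for $0\le p\le q$. As $\sum u_p^2\le C$, it follows that $\|z\|\le\|z-g_{J_q}v\|\le C\|\cB z\|/\theta_q$.
\end{proof}

Third, we build the matrices into an operator on a single factor.

\begin{lemma}\label{model}
Let $d>0$ and $m>\alpha>0$. Let $\cN$ be a set of positive integers, and let $t_k>0$, $k\in\cN$, satisfy $t_{k'}\le2^{-m}t_k$ for $k'>k$. Put $r_k=t_k^{1/m}$ and $R_k=r_kN(k)$. Then there are $X$ and $L$ satisfying \eqref{d} and Assumption~{\rm\ref{A}}, a point $o\in X$ with $V(o,u)\sim u^d$, smooth functions $\phi_k$ and sets $E_k\subset X$ such that:
\begin{enumerate}
\item $t_k\lambda\sim1$ on $\supp\phi_k$, and $\|\phi_k^{(l)}\|_\infty\le C_l(2^kt_k)^l$ for all $l\ge0$;
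\item $\rho(x,o)\sim R_k$ on $E_k$, and $\mu(E_k)\sim R_k^d$;
\item if $f_u=V(o,u)^{-1}\mathbf 1_{B(o,u)}$ and $u\le cr_k$, then $|\phi_k(L)f_u|\ge cN(k)^{d/2}R_k^{-d}$ on $E_k$;
\item $\supp\phi_k$ has length at most $C2^{-k}/t_k$.
\end{enumerate}
If $d$ is an integer, $m$ is even, $\alpha>1$ and $\min\cN$ is large, then {\rm(a)--(c)} can be achieved with $L=(-\Delta)^{m/2}$ on $\R^d$.
\end{lemma}

\begin{proof}
For $d\ge1$ take $X=[0,\infty)$, $o=0$, the Euclidean metric and $d\mu=x^{d-1}dx$. Then $V(x,r)\sim r(x+r)^{d-1}$, so \eqref{d} holds.

For $d<1$ take Lebesgue measure on $[0,\infty)$ and $\rho=\varrho^{1/d}$, where $\varrho(x,y)$ is the length of the smallest dyadic interval containing $x\ne y$. The assertions are then equivalent to those for the metric $\varrho$, with $(1,\alpha/d,m/d)$ in place of $(d,\alpha,m)$, in case (i). So we may assume that $d\ge1$ and $d\mu=x^{d-1}dx$, and that either the metric is Euclidean, or it is $\varrho$, $d=1$ and we are in case (i).

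\emph{The operator.} For $\nu\in\Z$ and $i\ge0$, let $h_{\nu,i}$ be the Haar function of the cell $[i2^{-\nu},(i+1)2^{-\nu})$ with respect to $\mu$. It is real, constant on each half of the cell, and has mean zero and norm one. These functions form an orthonormal basis of $L^2(X)$, and on its cell
\begin{equation}\label{haar}
|h_{\nu,i}|^2\sim2^{\nu d}(1+i)^{1-d}.
\end{equation}
Let $\Pi_\nu$ be the projection onto the span of the $h_{\nu,i}$, $i\ge0$.

For $k\in\cN$ choose $\nu$ with $2^{-\nu}\le r_k<2^{1-\nu}$, and let $q=\lceil\log_2N(k)\rceil$. Then $\theta_q\sim2^{-k}$, and different $k$ give different $\nu$. Identify the basis vector $i$ of $\ell^2(I)$ with $h_{\nu,4i-4}$. Identify the basis vector $i$ of $\ell^2(J_p)$ with $h_{\nu,4i-3}$ for odd $p$, and with $h_{\nu,4i-2}$ for even $p$. In this way
$$
A_\nu=\begin{pmatrix}0&\cB^*\\ \cB&0\end{pmatrix}
$$
becomes a self-adjoint operator on $L^2(X)$, vanishing on all other Haar functions. For the remaining levels $\nu$ put $A_\nu=0$.

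We claim that $|K_{A_\nu}|\le CP_r$, where $r=2^{-\nu}$. Let $x$ and $y$ lie in cells attached to indices $i,i'\in J_p$. Then $\rho(x,y)\le C2^pr$, and
$$
P_r(x,y)\sim r^{-d}2^{p(1-d)}(1+\rho(x,y)/r)^{-1-\alpha}.
$$
In the Euclidean metric $\rho(x,y)\le Cr(1+|i-i'|)$. In the metric $\varrho$ we have $\rho(x,y)\le4r$ if $i=i'$. The claim now follows from \eqref{haar} and Lemma~\ref{local}.

For a small constant $\epsilon_0>0$ define the non-negative self-adjoint operator
$$
L=\sum_{\nu\in\Z}2^{\nu m}(\Pi_\nu+\epsilon_0A_\nu).
$$

\emph{The heat kernel.} Let $t>0$ and $\tau_\nu=t2^{\nu m}$. Then
$$
e^{-tL}\Pi_\nu=e^{-\tau_\nu}\Big(\Pi_\nu+\sum_{l\ge1}\frac{(-\tau_\nu\epsilon_0A_\nu)^l}{l!}\Big).
$$
By Lemma~\ref{P}(e), the kernel of $A_\nu^l$ is bounded by $C^lP_{2^{-\nu}}$. So for small $\epsilon_0$ the kernel of $e^{-tL}\Pi_\nu$ is bounded by $Ce^{-\tau_\nu/2}P_{2^{-\nu}}$. If $\tau_\nu<1$, the kernel of $(e^{-tL}-I)\Pi_\nu$ is bounded by $C\tau_\nu P_{2^{-\nu}}$. Finally, $\sum_{\tau_\nu<1}\Pi_\nu$ is the averaging operator over cells of length comparable to $t^{1/m}$, so its kernel is bounded by $CP_{t^{1/m}}$. By Lemma~\ref{P}(d), and since $m>\alpha$,
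$$
|K_{\exp(-tL)}|\le C\Big(1+\sum_{\tau_\nu<1}\tau_\nu^{1-\alpha/m}+\sum_{\tau_\nu\ge1}e^{-\tau_\nu/2}\tau_\nu^{d/m}\Big)P_{t^{1/m}}\le CP_{t^{1/m}}.
$$

\emph{The multipliers.} Let $\chi\in C_c^\infty(-1,1)$ be even, with $\chi(0)=1$. With $\nu$ and $q$ attached to $k$ as above, put
$$
\phi_k(\lambda)=\chi\Big(\frac{2^{-\nu m}\lambda-1}{\epsilon_0c_0\theta_q}\Big).
$$
If $\epsilon_0$ is small, then (a) and (d) hold, and $\phi_k$ vanishes on the spectra of all other levels. Hence $\phi_k(L)=\chi(A_\nu/(c_0\theta_q))\Pi_\nu$. Since $\chi$ is even, this operator acts on $\ell^2(I)$ as a function of $\cB^*\cB$. By Lemma~\ref{chain}, it acts there as the orthogonal projection onto $v$.

For $u\le r_k/4$ we have $\Pi_\nu f_u=h_{\nu,0}(0)h_{\nu,0}$. Therefore
$$
\phi_k(L)f_u=\frac{h_{\nu,0}(0)}{\|v\|^2}\sum_{i\in I}v_ih_{\nu,4i-4}.
$$
Let $E_k$ be the union of the cells of $h_{\nu,4i-4}$, $i\in I_q$. Then (b) is clear. By \eqref{haar}, $|\phi_k(L)f_u|\sim r_k^{-d}2^{-qd/2}$ on $E_k$, which is (c).

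\emph{The Euclidean case.} Here $N(k)=2^k$. Take $\chi\in C_c^\infty(0,\infty)$ equal to $1$ on $[1,4]$, and define $\phi_k$ by $\phi_k(|\xi|^m)=\chi(|r_k\xi|^2)\exp(i2^k|r_k\xi|^2)$. Let $E_k=\{2R_k\le|x|\le4R_k\}$. Then (a) and (b) hold, and
$$
\phi_k(L)f_u(x)=(2\pi r_k)^{-d}\int e^{i2^k(|\xi|^2+x\cdot\xi/R_k)}\chi(|\xi|^2)\widehat{f_u}(\xi/r_k)\,d\xi .
$$
For $u\le cr_k$ the amplitudes are bounded in $C_c^\infty$. For $x\in E_k$ they have modulus at least $1/2$ at the critical point $\xi=-x/(2R_k)$. So stationary phase gives (c) for large $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{opt}]
Put $\omega_k=1$ in the balanced case, and $\omega_k=1/k$ otherwise. Define $t_k$ and $R_{j,k}=t_k^{1/m_j}N_j(k)$ by the condition $\prod_jR_{j,k}^{d_j}=\omega_k$. The sequence $t_k$ decreases at least geometrically. Moreover $R_{j,k}=2^{e_jk}k^{e_j'}$ for some real $e_j,e_j'$, and all $e_j$ vanish exactly in the balanced case.

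Let $\cN$ consist of the multiples of a large integer, and apply Lemma~\ref{model} in each factor. Let $\phi_k(\lambda)=\prod_j\phi_{j,k}(\lambda_j)$ and $E_k=\prod_jE_{j,k}$. Let $f$ be a tensor product of functions $f_{u_j}$, with $u_j\le ct_k^{1/m_j}$. Then $\|f\|_1=1$, $\mu(E_k)\sim\omega_k$, and
\begin{equation}\label{low}
|\phi_k(\bL)f|\ge cW_k/\omega_k\quad\text{on }E_k .
\end{equation}

To prove (a), put $a_k=2^{-ks_*}k^{-\gamma_*}$ and $F_z=\sum_{k\in\cN}z_ka_k\phi_k$ for $z\in\ell^\infty$. For each $t$, only a bounded number of terms contribute to $\eta\,\delta_tF_z$. So $\|F_z\|_{s_*,\gamma_*}\le C\|z\|_\infty$, by \eqref{bump}.

Suppose that every $F_z(\bL)$ is of weak type $(1,1)$. The sets $\{z:\|F_z(\bL)\|_{L^1\to L^{1,\infty}}\le M\}$ are closed in $\ell^\infty$. By Baire's theorem, the weak type constants are uniformly bounded for $\|z\|_\infty\le1$. Let $z_k$ be independent random signs for $k\le K$, let $z_k=0$ for $k>K$, and take $f$ so that \eqref{low} holds for all $k\le K$. By the Paley--Zygmund inequality, at each point $|F_z(\bL)f|$ is at least half of $(\sum_{k\le K}|a_k\phi_k(\bL)f|^2)^{1/2}$ with probability at least $c$. Averaging the weak type inequality and letting $K\to\infty$, we find that
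$$
S=\Big(\sum_{k\in\cN}(a_kW_k/\omega_k)^2\mathbf 1_{E_k}\Big)^{1/2}\in L^{1,\infty}(X).
$$
We show that this is impossible.

In the unbalanced case $a_kW_k/\omega_k=1$. Some $e_j$ is nonzero, so the sets $E_k$ have bounded overlap. Since $\sum_{k\in\cN}\omega_k=\infty$, the set $\{S\ge1\}$ has infinite measure.

In the balanced case $S^2=\sum_{k\in\cN}k^{-1}\mathbf 1_{E_k}$. Let $\Sigma_i$ be the part of this sum with $2^i\le k<2^{i+1}$. In this range the radii $R_{j,k}$ vary by bounded factors, so $\Sigma_i$ is supported in a set of measure at most $C$. Also $\Sigma_i\le1$, and $\int\Sigma_i\,d\mu\ge c$ for large $i$. Hence there is $c'>0$ such that $Z_i=\{\Sigma_i\ge c'\}$ has measure at least $c'$ for large $i$. All $Z_i$ lie in $\{S^2\ge c'\}$, which has finite measure. So the points belonging to infinitely many $Z_i$ form a set of positive measure, and there $S=\infty$. This proves (a).

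By parts (a) and (d) of Lemma~\ref{model}, $\|\eta\,\delta_t\phi_k\|_{W^q_s}\le C2^{k(s-n/q)}$ for integers $s\ge0$, and so for all $s\ge0$ by interpolation. Thus every $F_z$ satisfies (c).

For (b), by duality assume that $p<2$. Taking $u_j=ct_k^{1/m_j}$ in \eqref{low}, we get $\|\phi_k(\bL)\|_{L^p\to L^p}\ge cW_k^{2/p-1}$. Hence the operators $2^{-ks}\phi_k(\bL)$ are not uniformly bounded on $L^p$. By the closed graph theorem, there is $z\in\ell^\infty$ such that $F=\sum z_k2^{-ks}\phi_k$ gives an operator unbounded on $L^p$. By \eqref{bump}, $\|F\|_{s,0}<\infty$.
\end{proof}

\section{Stable-like operators and analysis on fractals}\label{fr}

Let $X$ be either $\R^d$, or a compact subset of a Euclidean space carrying a measure with $V(x,r)\sim r^d$ for $r\le1$. Let $0<\alpha<2$. A \emph{stable-like operator} of order $\alpha$ is the operator $L$ associated with a Dirichlet form
$$
\frac12\iint|f(x)-f(y)|^2\frac{a(x,y)}{|x-y|^{d+\alpha}}\,d\mu(x)\,d\mu(y),
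$$
where $a$ is symmetric and measurable, and $a\sim1$. On $\R^d$, a suitable constant $a=c_{d,\alpha}$ gives $(-\Delta)^{\alpha/2}$. Chen and Kumagai \cite{CK1,CK2} proved that
$$
K_{\exp(-tL)}(x,y)\sim\min\{t^{-d/\alpha},\,t|x-y|^{-d-\alpha}\}
$$
for $0<t\le1$, and for all $t>0$ if $X=\R^d$. If $X$ is compact, the kernel is uniformly bounded for $t\ge1$, by the Markov property. So Assumption~\ref{A} holds with $m=\alpha$, and Theorem~\ref{main} gives the following result.

\begin{coro}\label{stable}
Let $L$ be a stable-like operator of order $\alpha$. Suppose that $s>d/(2\alpha)$ if $\min\{d,\alpha\}<1$, and that $s>d/2$ otherwise. If $\|F\|_{s,0}<\infty$, then $F(L)$ is of weak type $(1,1)$ and is bounded on $L^p(X)$ for $1<p<\infty$.
\end{coro}

For $\alpha\ge1$ the index $d/2$ is optimal for $(-\Delta)^{\alpha/2}$, by Theorem~\ref{opt} and the change of variable $\lambda\mapsto\lambda^{2/\alpha}$. For $\alpha<1$, H\"ormander's theorem shows that $s>d/2$ is still enough for $(-\Delta)^{\alpha/2}$ itself. However, an arbitrarily small change of the coefficient raises the index to $d/(2\alpha)$.

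\begin{theorem}\label{stableopt}
Let $d\ge1$ be an integer, $0<\alpha<1$ and $\epsilon>0$. There is a stable-like operator $L$ of order $\alpha$ on $\R^d$, with $|a-c_{d,\alpha}|\le\epsilon$, which has the following property. For every $0<s<d/(2\alpha)$ there is $F\in\Lambda^{s,0}(\R)$, supported in $[1/2,2]$, such that $F(L)$ is not of weak type $(1,1)$.
\end{theorem}

\begin{proof}
Let $\vartheta\ne0$ be a smooth real even function supported in $|\xi|<1/4$, and let $\xi_l=(1+2^{-l},0,\dots,0)$ for $l\ge1$. Define $\psi_l$ by
$$
\widehat{\psi_l}(\xi)=c2^{ld/2}\big(\vartheta(2^l(\xi-\xi_l))+\vartheta(2^l(\xi+\xi_l))\big),\qquad\|\psi_l\|_2=1 .
$$
These functions are real, have mean zero, and have disjoint Fourier supports. Let $H=(-\Delta)^{\alpha/2}-I$. The functions $2^l(|\xi_l+2^{-l}\xi|^\alpha-1)$ are bounded in $C^\infty$ on the support of $\vartheta$. Therefore
\begin{equation}\label{psi}
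|\psi_l(x)|+2^l|H\psi_l(x)|\le C2^{-ld/2}(1+2^{-l}|x|)^{-d-1}.
\end{equation}
Also $\langle H\psi_l,\psi_{l'}\rangle=0$ for $l\ne l'$. For a large $l_0$ and a small $\epsilon_0>0$, put
$$
\Pi=\sum_{l\ge l_0}\psi_l\otimes\psi_l,\qquad\cJ=\sum_{l\ge l_0}2^{-l\alpha}(\psi_l-\psi_{l+1})\otimes(\psi_l-\psi_{l+1}),
$$
$$
Y=H\Pi+\Pi H-\Pi H\Pi-\epsilon_0\cJ,\qquad L=(-\Delta)^{\alpha/2}-Y .
$$
The kernel of $Y$ is real and symmetric, and by \eqref{psi}
\begin{align*}
|K_Y(x,y)|&\le C\sum_{l\ge l_0}(2^{-l}+\epsilon_02^{-l\alpha})2^{-ld}(1+2^{-l}|x-y|)^{-d-1}\\
&\le C(2^{-l_0(1-\alpha)}+\epsilon_0)(1+|x-y|)^{-d-\alpha}.
\end{align*}
Since $\int K_Y(x,y)\,dy=0$, we have
$$
-\langle Yf,f\rangle=\frac12\iint K_Y(x,y)|f(x)-f(y)|^2dx\,dy .
$$
So for suitable $l_0$ and $\epsilon_0$ the operator $L$ is stable-like, and its coefficient $a=c_{d,\alpha}+|x-y|^{d+\alpha}K_Y$ is as close to $c_{d,\alpha}$ as required. Moreover $L\Pi=\Pi+\epsilon_0\cJ$. Thus the range of $\Pi$ reduces $L$, and $L=I+\epsilon_0\cJ$ there.

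Let $\chi\in C_c^\infty(-1,1)$, with $0\le\chi\le1$ and $\chi(0)=1$. For a large integer $q$ put $\tau=c_12^{q\alpha}$ and $F_q(\lambda)=\chi(\tau(\lambda-1)/\epsilon_0)$. Then $\|F_q\|_{\Lambda^{s,0}}\le C2^{q\alpha s}$. Let
$$
z=F_q(L)\psi_{l_0}=\chi(\tau\cJ)\psi_{l_0},\qquad z_l=\langle z,\psi_l\rangle,\qquad U=\sum_{l=l_0}^q\psi_l .
$$
We have $\|\cJ U\|_2=\sqrt2\,2^{-q\alpha}$. So $\|\chi(\tau\cJ)U-U\|_2\le1/2$ if $c_1$ is small, and then
$$
\Big|\sum_{l=l_0}^qz_l\Big|=|\langle\psi_{l_0},\chi(\tau\cJ)U\rangle|\ge\frac12 .
$$
Hence $|z_l|\ge1/(2q)$ for some $l\le q$. On the other hand,
$$
2^{-l\alpha}|z_l-z_{l+1}|^2\le\langle\cJ z,z\rangle\le1/\tau .
$$
So $\sum_{l_0\le l<l_1}|z_l-z_{l+1}|\le1/(4q)$, where $l_1=q-\lceil C_1\log q\rceil$ and $C_1$ is a large constant. It follows that $|z_l|\ge1/(4q)$ for some $l\in[l_1,q]$.

Choose $p\in(1,2)$ with $\alpha s<d(1/p-1/2)$. For this $l$, \eqref{psi} gives
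$$
\|F_q(L)\|_{L^p\to L^p}\ge\frac{|z_l|}{\|\psi_{l_0}\|_p\|\psi_l\|_{p'}}\ge cq^{-C}2^{qd(1/p-1/2)} .
$$
This is not $O(2^{q\alpha s})$. By the closed graph theorem, there is $F\in\Lambda^{s,0}$, supported in $[1/2,2]$, such that $F(L)$ is unbounded on $L^p$. By interpolation, $F(L)$ is not of weak type $(1,1)$.
\end{proof}

We end with the quasielliptic operators of \cite{BS}, which motivated \cite{Si}. The next statement improves \cite[Theorem 4.3]{Si}, and it is deduced in the same way.

\begin{coro}\label{quasi}
Let $L_1$ and $L_2$ be copies of an operator $L$ satisfying \eqref{d} and Assumption~{\rm\ref{A}}. Suppose that no ratio of two positive points of the spectrum of $L$ lies in $(a,b)$, where $0<a<b$. Let $\chi$ vanish outside the cone $\{a\lambda_2<\lambda_1<b\lambda_2\}$. If
$$
\|(1-\chi)F\|_{d/\beta,\gamma}<\infty\quad\text{for some }\gamma>\iota d+1/2,
$$
then $F(L_1,L_2)$ is of weak type $(1,1)$ and is bounded on $L^p$ for $1<p<\infty$.
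\end{coro}

\begin{proof}
The joint spectrum does not meet the cone, so $F(\bL)=((1-\chi)F)(\bL)$. The system is balanced, and Theorem~\ref{main} applies.
\end{proof}

For example, the Dirichlet and Neumann Laplacians on the Sierpi\'nski gasket have such gaps \cite{BS}. In the Euclidean metric they satisfy Gaussian bounds with $d=\log3/\log2$ and $m=\log5/\log2$, see \cite{BP,Si}. So Corollary~\ref{quasi} applies to them with exactly $\log3/\log2$ derivatives and any $\gamma>1/2$.

\begin{thebibliography}{99}

\bibitem{BP} M. T. Barlow and E. A. Perkins, \emph{Brownian motion on the Sierpi\'nski gasket}, Probab. Theory Related Fields 79 (1988).

\bibitem{BS} B. Bockelman and R. S. Strichartz, \emph{Partial differential equations on products of Sierpinski gaskets}, Indiana Univ. Math. J. 56 (2007).

\bibitem{CDFLY} P. Chen, X. T. Duong, Z. Fan, J. Li and L. Yan, \emph{The Schr\"odinger equation in $L^p$ spaces for operators with heat kernel satisfying Poisson type bounds}, arXiv:2007.01469.

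\bibitem{CDLSY} P. Chen, X. T. Duong, J. Li, L. Song and L. Yan, \emph{Weak type $(1,1)$ bounds for Schr\"odinger groups}, arXiv:1906.05519.

\bibitem{CDLWY} P. Chen, X. T. Duong, J. Li, L. A. Ward and L. Yan, \emph{Marcinkiewicz-type spectral multipliers on Hardy and Lebesgue spaces on product spaces of homogeneous type}, arXiv:1512.01607.

\bibitem{COSY} P. Chen, E. M. Ouhabaz, A. Sikora and L. Yan, \emph{Sharp spectral multipliers without semigroup framework and application to random walks}, arXiv:1902.11002.

\bibitem{CK1} Z.-Q. Chen and T. Kumagai, \emph{Heat kernel estimates for stable-like processes on $d$-sets}, Stochastic Process. Appl. 108 (2003).

\bibitem{CK2} Z.-Q. Chen and T. Kumagai, \emph{Heat kernel estimates for jump processes of mixed types on metric measure spaces}, Probab. Theory Related Fields 140 (2008).

\bibitem{CW1} R. R. Coifman and G. Weiss, \emph{Analyse harmonique non-commutative sur certains espaces homog\`enes}, Lecture Notes in Math. 242, Springer, 1971.

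\bibitem{CW2} R. R. Coifman and G. Weiss, \emph{Transference methods in analysis}, CBMS Regional Conf. Ser. in Math. 31, Amer. Math. Soc., 1977.

\bibitem{Da} E. B. Davies, \emph{Heat kernels and spectral theory}, Cambridge Univ. Press, 1989.

\bibitem{DM} X. T. Duong and A. McIntosh, \emph{Singular integral operators with non-smooth kernels on irregular domains}, Rev. Mat. Iberoamericana 15 (1999).

\bibitem{DOS} X. T. Duong, E. M. Ouhabaz and A. Sikora, \emph{Plancherel-type estimates and sharp spectral multipliers}, J. Funct. Anal. 196 (2002).

\bibitem{DR} X. T. Duong and D. W. Robinson, \emph{Semigroup kernels, Poisson bounds, and holomorphic functional calculus}, J. Funct. Anal. 142 (1996).

\bibitem{Fe} C. Fefferman, \emph{Inequalities for strongly singular convolution operators}, Acta Math. 124 (1970).

\bibitem{Ha} M. Haase, \emph{A transference principle for general groups and functional calculus on UMD spaces}, Math. Ann. 345 (2009).

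\bibitem{He} W. Hebisch, \emph{Functional calculus for slowly decaying kernels}, preprint, 1995.

\bibitem{Kr} C. Kriegler, \emph{H\"ormander functional calculus for Poisson estimates}, arXiv:1302.6104.

\bibitem{Ma} A. Martini, \emph{Joint functional calculi and a sharp multiplier theorem for the Kohn Laplacian on spheres}, arXiv:1601.04632.

\bibitem{Me} K. Merz, \emph{A H\"ormander spectral multiplier theorem for fractional Hardy operators}, arXiv:2610.31532.

\bibitem{Se} A. Seeger, \emph{A limit case of the H\"ormander multiplier theorem}, Monatsh. Math. 105 (1988).

\bibitem{Si} A. Sikora, \emph{Multivariable spectral multipliers and analysis of quasielliptic operators on fractals}, Indiana Univ. Math. J. 58 (2009); arXiv:0807.4348.

\bibitem{SW} A. Sikora and J. Wright, \emph{Imaginary powers of Laplace operators}, Proc. Amer. Math. Soc. 129 (2001).

\bibitem{Sl} L. Slav\'{\i}kov\'a, \emph{On the failure of the H\"ormander multiplier theorem in a limiting case}, Rev. Mat. Iberoam. 36 (2020).

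\bibitem{StW} E. M. Stein and N. J. Weiss, \emph{On the convergence of Poisson integrals}, Trans. Amer. Math. Soc. 140 (1969).

\bibitem{Tr} M. C. Tran, C.-F. Chen, A. Ehrenberg, A. Y. Guo, A. Deshpande, Y. Hong, Z.-X. Gong, A. V. Gorshkov and A. Lucas, \emph{Hierarchy of linear light cones with long-range interactions}, arXiv:2001.11509.

\bibitem{Yu} D. Yuan, C. Yin, T. C. Mooney, C. L. Baldwin, A. M. Childs and A. V. Gorshkov, \emph{Time independence does not limit information flow. I. The free-particle case}, arXiv:2505.18249.

\end{thebibliography}

\end{document}
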